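\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bH}{{\mathbb H^2}}
\newcommand{\inv}{^{-1}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}

\begin{document}

\title{Thurston-type orderings of braid groups via McShane gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every geodesic ray leaving the boundary of a hyperbolic punctured disk
defines a left ordering, possibly partial, of the braid group. We give a
short proof of Short and Wiest's classification of these orderings,
including their criteria for totality and their count of conjugacy classes.
The rays fall into intervals indexed by the arcs which cut the disk in two,
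together with a set of leftover points. Two Dehn twists tell any two of these
apart, up to rotation around the boundary. The classification follows by
passing to smaller disks, for finite and infinite type at once.
\end{abstract}

\keywords{braid group, orderable group, simple geodesic}
\subjclass[2020]{20F36, 20F60, 57K20}
\maketitle

The subject of this paper is the braid group $B_n$, viewed as the mapping
class group of a disk with $n$ punctures. Dehornoy \cite{D} discovered that
it is left-orderable, and his ordering was interpreted topologically in
\cite{FGRRW}. Thurston observed that Nielsen's action at infinity yields an
ordering for each geodesic ray starting on the boundary. Short and Wiest
\cite{SW} classified these orderings. Their theory is presented in
\cite[Chapter XIII]{DDRW} and used in \cite{I,NW}; we know of no proof of
the classification other than theirs.

That proof introduces a second family of orderings, defined by pulling curve
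diagrams tight. It classifies these up to loose isotopy, and matches them
with Thurston's orderings by a case analysis. Rays of infinite type then need
separate approximation arguments, laminations and the Nielsen--Thurston
classification. The proof given here needs none of these steps. We partition
the line of rays into ``blocks'', and show that the ordering remembers the
block up to boundary twists (Lemma~\ref{twist}). A block is either a single
ray or an interval whose stabiliser is a product of smaller braid groups, and
in the second case we repeat the argument.

Several ingredients are borrowed. The intervals are essentially the gaps of
McShane \cite{Mc} and Mirzakhani \cite{Mi}. We prove what we need about them,
by arguments close to those of Calegari and Chen \cite[\S3]{CC}. Bowditch and
Sakuma \cite{BS} iterate gaps in a different way to study the action of a
mapping class group. The twists in Lemma~\ref{twist}, and the idea of playing
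one against another, are in \cite[\S\S5,7]{SW}. So are our systems of
subdisks \cite[\S6]{SW}, whose braid groups are the convex subgroups of Navas
and Wiest \cite{NW}. Our contribution is to derive the whole classification
directly from the gaps.

The paper is organised as follows. Sections 1 and 2 recall the orderings, and
section 3 states the theorems. In section 4 we construct the blocks, and in
section 5 we obtain from them a complete invariant of an ordering. Section 6
relates this invariant to the notion of finite type and counts conjugacy
classes. Section 7 proves the remaining statements on infinite type.


\section{Orderings from actions on a line}

Let a group $G$ act by increasing homeomorphisms on an ordered line $L$.

\begin{definition}
The \emph{ordering induced by} $x\in L$ is given by $g<_xh\iff gx<hx$. The
\emph{conjugate} of an ordering $<$ by $\rho\in G$ is the relation
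$g\rho<h\rho$.
\end{definition}

The relation $<_x$ is a left-invariant partial order; the word ``ordering''
will always include partial ones. It is total exactly when $x$ has free orbit,
that is, trivial stabiliser. To know it is to know, for each $g$, whether $g$
moves $x$ up, down or not at all. Its conjugate by $\rho$ is $<_{\rho x}$.


\section{The action of the braid group on geodesic rays}

Let $D$ be a disk with $n\geqslant2$ punctures, carrying a hyperbolic metric
with geodesic boundary and cusps. Its universal cover $\wt D$ is a convex
subset of $\bH$, whose closure in $\bH\cup\partial\bH$ is a disk. The circle
bounding this disk consists of the \emph{boundary lines}, which cover
$\partial D$, and a nowhere dense set of \emph{ideal points}. Fix a point $b$
on a boundary line $\Pi$, and write $b$ also for its image in $D$. Let $L$ be
the circle minus the closure of $\Pi$. For $x\in L$ let $\wt\gamma_x$ be the
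geodesic from $b$ to $x$, and let the \emph{ray} $\gamma_x$ be its projection.
We order $L$ so that rays further to the left are larger.

The group $\pi_1(D,b)$ acts by covering translations. We write $w^+$ and
$w^-$ for the attracting and repelling fixed points of $w\ne1$; they coincide
if $w$ is parabolic. The clockwise boundary loop $\delta$ preserves $\Pi$,
and $\delta x>x$ for all $x\in L$.

A braid $g\in B_n$ is represented by a homeomorphism fixing $\partial D$
pointwise. By Nielsen's theory, the lift fixing $b$ extends to the circle,
and this defines an action of $B_n$ on $L$ by increasing homeomorphisms. It
satisfies $g(w^\pm)=(g_*w)^\pm$ and commutes with $\delta$. Our Dehn twists
turn left, so the boundary twist $\Delta^2$ agrees with $\delta$ on ideal
points.

A \emph{subdisk} is a closed disk $E\subseteq D$ with geodesic boundary; it
contains $|E|\geqslant2$ punctures. A \emph{system} is a set $F$ of disjoint
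subdisks, and its \emph{weight} is $\sum_{E\in F}(|E|-1)$. The braids
supported in $F$ form a group $G_F$, the direct product of the braid groups
of its members. We write $g_E$ for the components of $g\in G_F$. A ray
\emph{enters} a subdisk if it meets its interior. If $\gamma_x$ enters no
member of $F$, then $G_F$ fixes $x$.

We use the following textbook facts freely \cite{FM}. Geodesic
representatives of embedded curves and arcs are embedded and intersect
minimally. Homotopic embedded arcs are isotopic. A once-punctured disk has
trivial mapping class group. The twist about a simple closed geodesic is
nontrivial, and moves every simple closed geodesic which crosses it.


\section{Main results}

The definitions and theorems of this section are those of \cite[\S3]{SW},
numbered as in the arXiv version. When we speak of path components, punctures
count as points of the disk, and a ray which falls into a puncture contains it.

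\begin{definition}\label{type}
A ray $\gamma$ has \emph{finite type} if one of the following holds, and
\emph{infinite type} otherwise.
\begin{itemize}
\item[(a)] For some finite $t$, punctures sharing a path component of
$D\setminus\gamma[0,t]$ always share one of $D\setminus\gamma$.
\item[(b)] The ray falls into a puncture.
\item[(c)] The ray \emph{spirals}: it is asymptotic to a simple closed geodesic.
\end{itemize}
We give the same type to its end point in $L$ and to the induced ordering.
\end{definition}

\begin{definition}
A ray $\gamma$ \emph{fills} if no path component of $D\setminus\gamma$
contains two punctures.
\end{definition}

The first theorem says when an ordering is total.

\begin{theorem}\label{A}
{\rm(a)} If $x$ has free orbit, then $\gamma_x$ fills.

{\rm(b)} If $\gamma_x$ fills and has finite type, then $x$ has free orbit.

{\rm(c)} For $n\geqslant3$ there are uncountably many points of infinite
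type. Each is a limit of other such points, and also of points of finite
type. Only countably many of them fill without having free orbit.
\end{theorem}

The second is the classification. In Definition~\ref{itin} we shall read off
from each ray a list of at most $n-1$ entries, its \emph{itinerary}.

\begin{theorem}\label{B}
{\rm(a)} No ordering has both finite and infinite type.

{\rm(b)} One can decide whether two rays of finite type induce the same
ordering: they do so exactly when their itineraries agree, and these are lists
of isotopy classes of arcs in subdisks.

{\rm(c)} The same holds for infinite type, except that the last entry is an
infinite ray in a subdisk, with sliding starting point. In particular,
embedded rays $\gamma_x,\gamma_y$ of infinite type induce the same ordering
exactly when $y=\Delta^{2k}x$ for some $k\in\Z$.
\end{theorem}

\begin{theorem}\label{C}
The finite type orderings of $B_n$ form finitely many conjugacy classes. The
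number $N_n$ of classes of total ones satisfies $N_2=1$ and
$$N_n=N_{n-1}+\sum_{k=2}^{n-2}\binom{n-2}{k-1}N_kN_{n-k}\qquad(n\geqslant3).$$
\end{theorem}

\begin{remarks}
(1) The second sentence of Theorem~\ref{A}(c) spells out the words ``discrete,
nonisolated'' of \cite{SW}. For $n=2$ all rays have finite type.

(2) As in \cite{SW}, ``decide'' presupposes that the course of each ray on
the disk is known.

(3) For $n=2,\dots,8$ the recursion gives $1,1,3,9,39,189,1107$. The last
value is misprinted in the arXiv version of \cite{SW}.
\end{remarks}


\section{Dividing the line into blocks}

A \emph{simple loop} is an element $w\neq1,\delta^{\pm1}$ of $\pi_1(D,b)$
with an embedded representative. Let $e$ be an embedded arc from $b$ to
another point of $\partial D$, with punctures on both sides. Let $u$ and $v$
be the clockwise loops around its left and right sides, so that $uv=\delta$.
Both $v$ and $u\inv$ follow $e$ and return along $\partial D$, and every
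simple loop has one of these two forms. The lift of $e$ runs from $b$ to the
line $v\Pi=u\inv\Pi$. The adjacent lifts of its right and left sides are
invariant under $v$ and $u$ respectively, so
$$v^+<v\Pi=u\inv\Pi<u^-.$$
We call $H(v)=[v^+,u^-]$ a \emph{half-gap}.

A point $x\in L$ is a \emph{spoke} if $\gamma_x$ is embedded and falls into a
puncture. It is \emph{irrational} if $\gamma_x$ is embedded and infinite, but
neither falls into a puncture nor spirals.

\begin{lemma}\label{half}
A point lies in no half-gap if and only if it is irrational. No spoke lies
in the interior of a half-gap.
\end{lemma}

\begin{proof}
Let $w$ be a simple loop. Remove $w^\pm$ from the circle, and let $A$ be the
component containing $b$. Give $A$ a real coordinate $\theta$ with
$\theta(b)=0$ and $\theta\circ w=\theta+1$. The cyclic order of $b,x,wb,wx$
shows that
\begin{equation}\label{cross}
\wt\gamma_x\text{ meets }w\wt\gamma_x\iff x\in A\text{ and }
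|\theta(x)|\geqslant1.
\end{equation}
Thus $\gamma_x$ meets itself whenever $x\ne w^+$ lies between $wb$ and $w^+$.
Taking $w=v$ and $w=u\inv$, we see that every ray to the interior of $H(v)$
meets itself or ends on $\partial D$. The rays to the two ends of $H(v)$
spiral or fall into punctures. So $H(v)$ contains no irrational point, and
its interior contains no spoke.

Now let $x$ not be irrational, and write $\gamma=\gamma_x$. If $\gamma$ is
embedded and ends on $\partial D$, take $e=\gamma$; then
$x\in v\Pi\subset H(v)$.

Suppose that $\gamma$ meets itself, say $\gamma(s)=\gamma(t)$ with $s<t$ and
$t$ minimal. Let $w$ be $\gamma[0,t]$ followed by the reverse of
$\gamma[0,s]$, so that $\wt\gamma(t)=w\wt\gamma(s)$. The distance from $\Pi$
increases strictly along $\wt\gamma$, so $w\notin\langle\delta\rangle$ and
$w$ is a simple loop. By \eqref{cross}, $|\theta(x)|\geqslant1$. The sign is
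positive, because $\wt\gamma$ crosses the perpendiculars to the axis of $w$
(or the geodesics from its parabolic point) in monotone order. Hence $x$ lies
between $wb$ and $w^+$, and so in a half-gap.

Finally let $\gamma$ be embedded, and let it fall into a puncture or spiral
towards a curve $c$. It cannot meet $c$, since it would then cross its own
tail. So it enters a small enough neighbourhood of the cusp, or of $c$, just
once. Follow $\gamma$ to this neighbourhood, go once around, and return. With
the right direction this is a simple loop $w$ with $x=w^+$, and $w^+$ is an
end of a half-gap.
\end{proof}

If $u$ encloses only one puncture, then $u^-=u^+$ is a spoke and two
half-gaps meet there. Since $\delta u\inv=\delta v\delta\inv$, their union is
\begin{equation}\label{join}
H(v)\cup H(u)=[v^+,\delta v^-].
\end{equation}
For $n=2$ the $\delta$-translates of this interval cover $L$, so no point is
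irrational.

\begin{definition}
Let $n\geqslant3$, and let $v$ enclose at least two punctures. The \emph{gap}
$I(v)$ is $H(v)$ if $u$ also encloses at least two. Otherwise it is the
interval \eqref{join}, and we call it a \emph{spoke gap}. A \emph{block} is a
gap or an irrational point.
\end{definition}

Every half-gap lies in a gap, so the blocks cover $L$. They are permuted by
$B_n$ and by $\delta$. For a clockwise simple loop $w$ enclosing at least two
punctures, let $T_w$ be the twist about a curve just inside $w$. An embedded
arc running inside $w$ from $b$ to a puncture, and crossing this curve once,
defines a spoke $a$ with
\begin{equation}\label{shift}
T_w^k\,a=w^ka\qquad(k\in\Z).
\end{equation}
These points are distinct spokes, so \emph{each end of a gap is an
accumulation point of spokes}.

Each side of $e$ with at least two punctures is isotopic to a subdisk. We
call these subdisks the \emph{pieces} of $e$.

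\begin{prop}\label{blocks}
{\rm(a)} Distinct blocks are disjoint.

{\rm(b)} Between any two blocks lies a spoke gap.

{\rm(c)} A braid preserves $I(v)$ exactly when it is supported in the pieces
of $e$.
\end{prop}

\begin{proof}
(a) If two distinct gaps met, one would contain an outer one-sided
neighbourhood of an end of the other. Their union would then contain
infinitely many spokes. By Lemma~\ref{half}, each contains at most one.

(b) The open interval between two blocks meets a boundary line. So it meets a
gap, and contains it by (a). Hence it contains a spoke, and also the gap of
that spoke.

(c) The loop $v$ is not a proper power, so $v^+$ determines it. Therefore $g$
preserves $I(v)$ exactly when $g_*v=v$, that is, when $g$ can be isotoped to
fix $e$ pointwise.
\end{proof}

\begin{definition}
For $n\geqslant3$, the \emph{mark} $X$ of $\gamma_x$ is the
$\langle\delta\rangle$-orbit of the block of $x$. For $h\in B_n$ put
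$\eps_X(h)=1,0$ or $-1$ according as $h$ moves these blocks up, preserves
them or moves them down. A mark consisting of gaps is a \emph{cut}; the other
marks are \emph{irrational}. For $n=2$ all rays receive the same mark $X$, a
cut without pieces, and $\eps_X(\sigma^j)$ is the sign of $j$, where
$\sigma^2=\Delta^2$.
\end{definition}

Conjugating $v$ by $\delta$ slides $e$ once around the boundary. So for
$n\geqslant3$ a cut is just an oriented arc with at least one puncture on its
left and two on its right, up to isotopy with sliding ends. The proof of
Lemma~\ref{half} reads it off from the ray: take the arc $\gamma$ or the loop
$w$ found there, reversed if it has only one puncture on its right. For any
cut, $\eps_X(h)=0$ exactly when $h$ is supported in its pieces.

Sliding $b$ along $\Pi$ does not change which covering translations are
simple loops. Marks therefore make sense for rays starting anywhere on
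$\partial D$.


\section{When do two rays give the same ordering?}

We first separate two marks, and then carry the result to subdisks.

\begin{lemma}\label{twist}
For distinct marks $X,Y$ there is a braid $h$ with $\eps_X(h)=1$ and
$\eps_Y(h)=-1$.
\end{lemma}

\begin{proof}
Consider a spoke gap $I=I(v)$. By \eqref{join}, the interval between
$\delta\inv I$ and $I$ is $(v^-,v^+)$. The spokes $v^ka$ of \eqref{shift}
cannot approach $v^+$ from within $I$, so they increase from $v^-$ to $v^+$.
The twist $T_v$ shifts this sequence and commutes with $\delta$. Hence, if
$z$ lies in no $\delta$-translate of $I$, then $T_v^kz$ increases strictly to
the lower end of the first translate above $z$.

Represent the marks by blocks $X<Y<\delta X$. By
Proposition~\ref{blocks}(b) there are spoke gaps $I,J$ with
$$X<I<Y<J<\delta X.$$
Let $S,T$ be their twists. The first translates of $I,J$ above $X$ are $I,J$,
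and those above $Y$ are $\delta I,J$. So for large $k$
$$S^kX<I<T^kX\qquad\text{and}\qquad T^kY<J<S^kY.$$
Take $h=S^{-k}T^k$.
\end{proof}

Let $E$ be the first member of a system $F$ which $\gamma_x$ enters. The part
of $\gamma_x$ from this entry to the next exit, if there is one, is a ray of
the punctured disk $E$. Its mark is the \emph{mark of $\gamma_x$ in $E$}.

\begin{lemma}\label{local}
Let $X$ be this mark, and let $g\in G_F$. If $\eps_X(g_E)=1$ then $gx>x$, and
if $\eps_X(g_E)=-1$ then $gx<x$. If $\eps_X(g_E)=0$ and $X$ is irrational,
then $gx=x$.
\end{lemma}

\begin{proof}
The lift of $g$ fixes $\wt\gamma_x$ up to its first entry into a lift $\wt E$
of $E$. Use the entry point as base point of $\wt E$. Let $L_E$ be the
resulting line, and $x_E\in L_E$ the end of $\wt\gamma_x\cap\wt E$. The ideal
points of $L_E$ lie in $L$, in the same order, and $g$ acts on them as $g_E$.
If two of them satisfy $p\leqslant x_E\leqslant q$, then
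$p\leqslant x\leqslant q$, because $\wt\gamma_x$ cannot cross a boundary line
of $\wt E$ twice.

If $|E|\geqslant3$, let $[p,q]$ be the block of $x_E$. When $g_E$ moves it up
we get $gx\geqslant gp>q\geqslant x$. When it is a point, that point is $x$.
If $|E|=2$, choose $p,q$ with $q=\sigma^2p$. When $g_E=\sigma^j$ with $j>0$ we
get $g^4x\geqslant\sigma^{4j}p>q\geqslant x$, so $gx>x$. For the sign $-1$,
consider $g\inv$.
\end{proof}

\begin{definition}\label{itin}
The \emph{itinerary} $(E_1,X_1),\dots,(E_m,X_m)$ of $x$ is constructed as
follows, starting from $F_0=\{D\}$. If $\gamma_x$ enters no member of
$F_{i-1}$, stop. Otherwise let $E_i$ be the first member it enters, and $X_i$
its mark in $E_i$. If $X_i$ is irrational, stop. If $X_i$ is a cut, form $F_i$
by replacing $E_i$ with the pieces of $X_i$, and continue.
\end{definition}

Each cut lowers the weight by one, so $m\leqslant n-1$.

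\begin{theorem}\label{class}
Two points induce the same ordering if and only if they have the same
itinerary. The stabiliser of $x$ equals $G_{F_m}$ if $X_m$ is a cut, and lies
in $G_{F_{m-1}}$ otherwise.
\end{theorem}

\begin{proof}
Every braid lies in $G_{F_0}$. Let $g\in G_{F_{i-1}}$. By Lemma~\ref{local},
the number $\eps_{X_i}(g_{E_i})$ tells us how $g$ moves $x$, unless it is zero
and $X_i$ is a cut. In that case $g\in G_{F_i}$, and we pass to the next entry.
If there is none, then $G_{F_i}$ fixes $x$. So the itinerary determines the
ordering, and the stabiliser is as stated.

Conversely, suppose that we know the ordering and $F_{i-1}$. If there is no
$i$th entry, then $G_{F_{i-1}}$ has no positive element. If there is one,
Lemma~\ref{local} shows that the boundary twist of $E_i$ is positive, and
larger than the boundary twists of the other members of $F_{i-1}$. This
identifies $E_i$. By Lemmas~\ref{twist} and~\ref{local}, two different marks in
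$E_i$ would give opposite signs to some braid supported in $E_i$. This
identifies $X_i$.
\end{proof}


\section{Rays of finite type}

It remains to express the notions of section 3 in terms of itineraries.

\begin{lemma}\label{miss}
If a path component of $D\setminus\gamma_x$ contains at least two punctures,
then they all lie in a subdisk which $\gamma_x$ does not enter.
\end{lemma}

\begin{proof}
Join these punctures by an embedded tree $K$ in that component. Let $E$ be the
subdisk isotopic to a regular neighbourhood of $K$. If $\gamma_x$ entered $E$,
then $b$ and $x$ would separate the ends of some lift of $\partial E$ on the
circle. Shrinking the neighbourhood onto $K$ turns this lift into a path with
the same ends, made of lifted edges of $K$ and parabolic points over its
punctures. That path must meet $\wt\gamma_x\cup\{x\}$. So $\gamma_x$ meets
$K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(a)]
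If $\gamma_x$ does not fill, the boundary twist of such a subdisk fixes $x$.
\end{proof}

\begin{prop}\label{types}
A ray has infinite type if and only if its last mark is irrational.
\end{prop}

\begin{proof}
Write $\gamma=\gamma_x$, and suppose that $X_m$ is irrational. Then (b) and
(c) of Definition~\ref{type} fail, and no finite initial segment separates the
punctures of $E_m$. If (a) held, Lemma~\ref{miss} would put them in a subdisk
$E$ not entered by $\gamma$. The twist about $\partial E$ fixes $x$, so it lies
in $G_{F_{m-1}}$ and preserves $\partial E_m$. Hence $\partial E$ does not
cross $\partial E_m$, and $E_m\subseteq E$. But $\gamma$ enters $E_m$.

For the converse, call $t$ a \emph{closing time} if
$\gamma(t)\in\partial D\cup\gamma[0,t)$. Any bounded interval contains only
finitely many. At a closing time, the connected graph
$\partial D\cup\gamma[0,t]$ divides $D$ into disk regions with angles at most
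$\pi$, whose lifts are therefore convex. So the closure of a region with at
least two punctures contains a unique subdisk with the same punctures, its
\emph{core}. A geodesic leaving the core moves away from it, within the
region, until it reaches the frontier.

We claim that the cores at any closing time form one of the systems $F_i$.
This holds at time $0$. Suppose it holds at $t$, and let $t'$ be the next
closing time. If $\gamma[t,t']$ enters no core, the cores do not change.
Otherwise it enters just one, which is $E_{i+1}$ by definition. It meets this
core in a single segment, ending on $\partial E_{i+1}$ or at its first
self-intersection. The segment divides $E_{i+1}$ into two parts, whose cores
are the pieces of the cut $X_{i+1}$, by the proof of Lemma~\ref{half}. The
two parts lie in different regions at time $t'$, since the segment, or its
loop, lies on a cycle of the graph. So the new cores form $F_{i+1}$.

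Now let $\gamma$ have infinite type, and choose a closing time whose system
$F_i$ has least weight. Since (a) fails, $\gamma$ later enters a core, namely
$E_{i+1}$. No closing time follows this entry, by minimality. Thus the rest of
$\gamma$ is infinite and embedded, and stays in $E_{i+1}$. Since (b) and (c)
fail, its mark is irrational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(b)]
All the marks are cuts, so $\gamma_x$ enters no member of $F_m$. As it fills,
$F_m$ is empty. The stabiliser $G_{F_m}$ is therefore trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(a) and (b)]
The ordering and the itinerary determine each other by Theorem~\ref{class}.
By Proposition~\ref{types}, the type is finite exactly when all marks are cuts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
A \emph{cut sequence} is any list $(E_1,X_1),\dots,(E_m,X_m)$ in which $X_i$
is a cut of $E_i\in F_{i-1}$, with the $F_i$ formed as in
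Definition~\ref{itin}. It is \emph{complete} if $F_m$ is empty, that is, if
$m=n-1$. A finite type ordering is total exactly when its itinerary is
complete.

We first show that every complete cut sequence is an itinerary. For
$i\geqslant1$, remove the interiors of the members of $F_i$ from $D$, and let
$C_i$ be the lift of the remaining surface which contains $b$. We construct
open intervals $W_i\subset L$, each containing an ideal point of $C_i$, in
which all itineraries begin with the first $i$ prescribed entries.

For $i=1$ put $\wt E=\wt D$ and $\ell=\Pi$. For $i>1$, the boundary lines of
$C_{i-1}$ over $\partial E_i$ accumulate at every ideal point of $C_{i-1}$, as
limit sets are minimal. So one of them, $\ell$, cuts off a subinterval of
$W_{i-1}$; let $\wt E$ be the lift of $E_i$ behind it. In either case choose a
half-gap $[v^+,u^-]$ of $(\wt E,\ell)$ belonging to $X_i$, and let $W_i$ be the
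interval $(v^+,u^-)$ of $L$. Its points have the required $i$th entry. It
contains the ends of $v\ell$, and $v\ell\subset C_i$ because $v$ can be drawn
outside the pieces of $X_i$. This completes the construction.

Itineraries are $B_n$-equivariant: blocks are, and the first disk entered
corresponds to the largest interval around $x$ cut off by a lifted boundary
curve of the system. By Theorem~\ref{class}, $N_n$ is therefore the number of
orbits of complete cut sequences. Clearly $N_2=1$; put $N_1=1$.

For $n\geqslant3$, the orbit of the first cut is determined by the number
$k\in\{2,\dots,n-1\}$ of punctures on its right. By
Proposition~\ref{blocks}(c), its stabiliser is generated by
$B_k\times B_{n-k}$ and by $\Delta^2$, which fixes all later entries. Those
$n-2$ entries are an arbitrary shuffle of complete sequences for the two sides,
of lengths $k-1$ and $n-k-1$. Hence
$$N_n=\sum_{k=2}^{n-1}\binom{n-2}{k-1}N_kN_{n-k},$$
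and the last term is $N_{n-1}$. Every cut sequence extends to a complete one,
so there are finitely many classes of partial orderings of finite type as well.
\end{proof}


\section{Rays of infinite type}

\begin{proof}[Proof of Theorem~\ref{B}(c)]
Apply Theorem~\ref{class} and Proposition~\ref{types}. If $\gamma_x$ is
embedded and of infinite type, then $x$ is irrational. Its itinerary then has
the single mark $\{\delta^kx:k\in\Z\}$, and $\delta^kx=\Delta^{2k}x$.
\end{proof}

For the last sentence of Theorem~\ref{A}(c) we use the bounded cancellation
lemma of Thurston and Grayson, and follow an argument of Cooper; see \cite{Co}
for both. The lemma says that for an automorphism $\varphi$ of a free group
with a finite basis there is a constant $M$ with this property: if two
distinct infinite reduced words have longest common prefix $w$, then the
longest common prefix of their images is within distance $M$ of $\varphi(w)$.

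\begin{proof}[Proof of Theorem~\ref{A}(c)]
By Proposition~\ref{blocks}, the blocks are densely ordered, and they inherit
order completeness from $L$. So uncountably many lie between any two. As the
gaps are countable, there are uncountably many irrational points, and each is
a limit of others. They all have infinite type.

Let $x$ be any point of infinite type, and let $\wt E_i$ be the lifts met in
constructing its itinerary. For $i<m$, it lies strictly between the ends of a
half-gap of $\wt E_i$, since $\gamma_x$ neither spirals nor falls into a
puncture. So all nearby points share its first $m-1$ entries, and then enter
$\wt E_m$. Among them are other irrational points of $L_{E_m}$, and these have
infinite type. Points of finite type are dense, because boundary lines are.

Finally, as $B_n$ is countable, it suffices to show that a braid $g\ne1$ fixes
only countably many points whose rays fill. Choose a system $F$ of least weight
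with $g\in G_F$. Then $F$ is nonempty, and $\eps_X(g_E)\neq0$ for every cut $X$
of every $E\in F$. Suppose that $\gamma_x$ fills and $gx=x$. The ray enters
$F$, first in $E$ say. By Lemma~\ref{local} its mark there is irrational, and
$x=x_E$ is a fixed point of $h=g_E$ on $L_E$. There are only countably many
lifts $\wt E$, so it is enough to show that the fixed points of $h$ on $L_E$
are isolated.

Since $h$ preserves no gap, they are all irrational. For the same reason $h$
preserves no boundary line in $L_E$, so the only elements of $\pi_1(E)$ fixed
by $h_*$ are powers of the boundary loop. Ideal points which are not parabolic
are coded, equivariantly and homeomorphically, by infinite reduced words in a
basis of $\pi_1(E)$. Suppose that fixed points $z_i\ne z$ converge to
$z\in L_E$, and let $w_i$ be the longest common prefix of $z_i$ and $z$. By
bounded cancellation, $w_i\inv h_*(w_i)$ takes finitely many values, so we may
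assume that it is constant. Then $h_*$ fixes the words $w_iw_1\inv$. These are
thus powers of the boundary loop, and they converge to $z$. But the fixed
points of that loop do not belong to $L_E$, a contradiction.
\end{proof}


\end{document}
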